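# Pruned Search Gives Faster Distance Oracles in Sparse Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract**

A stretch-2 distance oracle for a weighted undirected graph with $n$ nodes and $m=O(n)$ edges can have size $\tilde O(n^{5/3})$ and constant query time (Pătraşcu and Roditty), or any smaller size $S\ge m$ and query time $O(n^2/S)$ (Agarwal, Godfrey and Har-Peled).

We improve the second trade-off by a polynomial factor over this whole range. For $n^{3/2}\le S\le n^{5/3}$ our query time is $\tilde O((n^{5/3}/S)^{3/2})$. In particular, at size $\tilde O(n^{3/2})$ it drops from $n^{1/2}$ to $\tilde O(n^{1/4})$. For every $S\ge m$ we obtain query time $\tilde O((m^2/S)^{4/5})$, and hence a stretch-2 oracle of linear size with query time $\tilde O(m^{4/5})$. The method also applies to every odd stretch. For stretch 3 and size $\tilde O(n^{4/3})$, it reduces the query time from $n^{1/3}$ to $\tilde O(n^{2/9})$.

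Our oracles keep only a small sample of the distances from each landmark, and use it to discard most of a local search. If a node of the shortest path is discarded, the search itself yields a good estimate.

# 1 Introduction

A distance oracle for a graph is a data structure that, given two nodes $u$ and $v$, estimates their distance $d(u,v)$. It has *stretch* $t$ if the estimate always lies between $d(u,v)$ and $t\cdot d(u,v)$. Thorup and Zwick [15] gave oracles of stretch $2k-1$, size $O(kn^{1+1/k})$ and query time $O(k)$. For dense graphs this size is essentially optimal under the girth conjecture. A sparse graph, however, can be stored whole, and the question becomes how much query time a given amount of space can save.

Two answers are known for stretch 2. Let the graph have $n$ nodes, $m$ edges and average degree $\Delta$. Pătraşcu and Roditty [11] obtain constant query time with size $\tilde O(n^{5/3}\Delta^{1/3})$. Agarwal, Godfrey and Har-Peled [3] obtain query time $O(\alpha\Delta)$ with size $O(m+n^2/\alpha)$, for any $1\le\alpha\le n$. Within the same query time they obtain stretch 3 with size $O(m+n^2/\alpha^2)$.

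For $m=O(n)$, these stretch-2 results leave two gaps. As soon as the size falls below $n^{5/3}$, the query time jumps from constant to $n^{1/3}$. At linear size, a query takes about as long as Dijkstra's algorithm. The first open problem in [3] asks whether the time $O(\alpha\Delta)$ can be reduced. It also poses a harder version, which asks for time $o(\alpha)$ with size $O(m\alpha+n^2/\alpha)$.

## 1.1 Our contributions

**Stretch 2.** For every $1\le\alpha\le n/\sqrt m$, we give a stretch-2 oracle of size $\tilde O(n^2/\alpha)$ and query time
$$\tilde O\Big(\Delta+\Delta\sqrt{\alpha^3\Delta/n}\Big)\;\le\;\tilde O(\sqrt\alpha\,\Delta)$$
(Theorem 1). In this range, query time $T\ge\Delta$ costs space $\tilde O(m(n/T)^{2/3})$, where [3] uses $O(m(n/T))$. The new curve starts at the size of the Pătraşcu–Roditty oracle, so the jump disappears.

**Stretch 2 in small space.** For every $m\le S\le m^2$, we give a stretch-2 oracle of size $O(S)$ and query time $\tilde O((m^2/S)^{4/5})$ (Theorem 2). Size $O(m)$ therefore allows query time $\tilde O(m^{4/5})$. For $m=\tilde O(n)$ and $\alpha=n^{\Omega(1)}$, Theorems 1 and 2 answer both questions of [3] for distance queries, up to logarithmic factors in the size.

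**Stretch 3 and larger.** For every fixed $k\ge2$ and $1\le\tau\le n^{2/(5k-1)}$, we give an oracle of stretch $2k-1$, query time $\tilde O(\tau\Delta)$ and size
$$\tilde O\big(m\tau^{3/2}+n^{1+1/k}/\tau^{1-1/(2k)}\big)$$
(Theorem 3). For stretch 3 and $m=O(n)$, this improves on [3] at every size between $n^{4/3}$ and $n^{3/2}$.

Edge weights are arbitrary non-negative numbers. Size, stretch and query time are bounded in the worst case, and preprocessing takes expected polynomial time. Our oracles return distance estimates only. The stretch-2 oracle of [3] also returns paths, and the questions there are phrased for paths; we do not settle that version.

**Roadmap.** We review earlier work in §2, fix notation in §3 and explain the ideas in §4. The common tools are proved in §5. The stretch-2 oracles appear in §6 and §7, and the oracles for larger stretch in §8. We list what remains open in §9.

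# 2 Related Work

**Lower bounds.** Sommer, Verbin and Yu [13] proved a cell-probe bound that is informative only for sublogarithmic query time. Under a set-intersection conjecture, Pătraşcu, Roditty and Thorup [12] showed that stretch 2 in constant time requires space $\tilde\Omega(m^{5/3})$. Kadria and Roditty [9] consider oracles that give each node $r$ pivots and answer through one stored distance between pivots. Under a girth conjecture, stretch $t$ then requires space $\tilde\Omega(m^{1+2/(t+1)}/r^2)$. Our oracles lie outside that model, since their estimates need not be lengths of walks.

**Upper bounds.** Table 1 lists the results closest to ours. Agarwal and Godfrey [2] and Agarwal [1] extended the approach of [3] to stretch below 2. For $m=O(n)$, the oracle of [1] has stretch $1+1/t$, size $\tilde O(n^2/\alpha)$ and query time $\tilde O(\alpha^t)$. Kadria and Roditty [8] obtain stretch $1+2/t$ with size $\tilde O(n^2/\alpha^2)$ and the same query time. At stretch 2, both families lie on the curve $ST=n^2$ of [3].

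For large stretch, Chechik, Lifshitz, Kadria and Roditty [4] obtain stretch $\frac65K+7$ with size $\tilde O(mn^{1/K})$ and query time $\tilde O(n^{1/K})$. For $m=O(n)$ and $K=(5k-1)/3$, Theorem 3 gives stretch $\frac65K-\frac35$ with the same size and query time $\tilde O(n^{2/(3K)})$. Their oracle also has fast preprocessing, which we do not attempt.

**Table 1:** Weighted undirected graphs with $m=O(n)$. Logarithmic factors are omitted.

| Reference | Stretch | Size | Query time | Remarks |
|---|---|---|---|---|
| [11] | 2 | $n^{5/3}$ | $1$ | |
| [3] | 2 | $n^2/T$ | $T$ | $T\le n$ |
| **§6** | 2 | $n^{5/3}/T^{2/3}$ | $T$ | $T\le n^{1/4}$ |
| **§7.4** | 2 | $n^{11/7}/T^{2/7}$ | $T$ | $n^{1/4}\le T\le n^{4/9}$ |
| **§7** | 2 | $n^2/T^{5/4}$ | $T$ | $T\le n^{4/5}$ |
| [3] | 3 | $n^2/T^2$ | $T$ | $T\le n^{1/2}$ |
| **§8** | 3 | $n^{3/2}/T^{3/4}$ | $T$ | $T\le n^{2/9}$ |
| [15] | $2k-1$ | $n^{1+1/k}$ | $1$ | fixed $k$ |
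| **§8** | $2k-1$ | $n^{1+1/k}/T^{1-1/(2k)}$ | $T$ | $T\le n^{2/(5k-1)}$ |

**Techniques.** The choice between intersecting two vicinities and passing through a landmark comes from [3, 11], and storing intersecting pairs comes from [11]. Chains of vicinities, and detours to landmarks near interior nodes of the path, are used in [1, 2, 4, 8]. Pruning a search by triangle-inequality lower bounds is the idea of the ALT heuristic of Goldberg and Harrelson [7].

Our sampling lemma abstracts the resampling argument by which Thorup and Zwick [14] bound cluster sizes. Its rank calculation is that of Cohen's least-element lists [5], and our use of it resembles the fingerprints of Kleitman and Winston [10]. The main new step is the worst-case pruning of §5.2 and its use for estimating distances.

# 3 Notations and Definitions

Let $G=(V,E)$ be connected and undirected, with non-negative weights. A word holds a node name or a distance, and $\tilde O$ hides factors polylogarithmic in $n$. We assume that $n$ exceeds a suitable constant. All tables are static dictionaries with constant lookup time [6]. We write $N(X)$ for the set of neighbors of nodes in $X$.

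As in [3, §5], we may split each node into a path of copies joined by edges of weight 0, and distribute its edges among the copies. This preserves distances. It gives, as we choose, either at most $2n$ nodes and maximum degree $O(m/n)$, or $2m$ nodes and maximum degree at most 3. **In the proofs, $\Delta$ is a bound on the maximum degree.** We use the second form in §7 and the first elsewhere.

Given a nonempty set $L\subseteq V$ of *landmarks*, let $\ell(v)$ be a landmark nearest to $v$, and let $r(v)=d(v,\ell(v))$. Then
$$|r(v)-r(w)|\le d(v,w).\tag{1}$$
The **ball**, **cluster** and **vicinity** of $v$ are
$$B(v)=\{x: d(v,x)<r(v)\},\quad C(v)=\{w: v\in B(w)\},\quad \Gamma(v)=\{v\}\cup B(v)\cup N(B(v)).$$
Subscripts indicate which landmark set is meant. We call $L$ a **$q$-landmark set** if $|L|=O((n/q)\log n)$ and all balls and clusters have at most $q$ nodes.

Fix a shortest path tree rooted at each node $v$. A **search tree** $\mathcal T_v$ is a subtree of it that contains $v$. For a query $(u,v)$ we write $d=d(u,v)$, and an **estimate** is a value in $[d,\infty]$. Our algorithms record several estimates and return the smallest.

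We use the following form of the Thorup–Zwick theorem [15]. It is obtained with $\lceil\log_2 n\rceil$ levels, taking $Z(v)$ to be the bunch and pivots of $v$.

**Fact 1.** *There are a number $2\le\kappa=O(\log n)$ and sets $Z(v)\subseteq V$ of size $O(\log^2n)$ such that every two nodes $x,y$ have some $c\in Z(x)\cap Z(y)$ with $d(x,c)+d(c,y)\le\kappa\, d(x,y)$.*

# 4 Overview of our schemes

Suppose that $u$ has a landmark $s$ within distance $d/2$. If $d(s,v)$ is stored, we get stretch 2. We want to use $\sigma$ times more landmarks than this permits, so each landmark can store only about $n/\sigma$ distances.

A stored distance $d(s,w)$ gives the lower bound $d(s,y)\ge d(s,w)-d(w,y)$. We choose the stored distances so that, for every $v$, these bounds leave only about $\sigma$ of the nodes examined from $v$ as possible ways to reach $s$ in less than $d(s,v)$. The search from $v$ continues below these nodes and discards the others.

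The search is looking for $u$, not $s$, so it may discard a node $y$ of the shortest path to $u$. In that case, the lower bound used to discard $y$ lies between $d(s,v)$ and $d+d(u,s)$. It serves as well as the missing entry $d(s,v)$.

If the path survives, it remains to connect the surviving nodes to $u$. In §6 and §8 each of them has a *proxy*, a sampled node whose ball reaches at least as far along the path as the ball of $v$. Only proxies need large tables. In §7 we instead grow a second ball from each survivor.

# 5 A small sample of distances is enough to prune a search

## 5.1 Sampling

A *list* is a subset of $V$ with a real score for each member. Given $W\subseteq V$, a member $v$ of a list is **exposed** in it if no member of that list belonging to $W$ has score at least that of $v$.

**Lemma 1 (Sampling).** *Given $M\ge1$ lists and $t\ge1$, one can find in expected polynomial time a set $W$ of $O((1+M/t)\log n)$ nodes such that every node is exposed in at most $t$ lists.*

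**Proof:** Start with $W=\emptyset$ and put $b=\lceil4M/t\rceil$. Let $U$ be the set of nodes currently exposed in more than $t$ lists. Enlarging $W$ never exposes a node, and nodes of $W$ are never exposed. So if $|U|\le b$, we add $U$ to $W$ and stop.

Otherwise, draw $b$ independent uniform nodes of $U$. In any one list, order the members of $U$ by non-increasing score. If the drawn nodes are added to $W$, the $j$th member stays exposed with probability at most $(1-j/|U|)^b\le e^{-jb/|U|}$. These probabilities sum to at most $|U|/b$. Hence the expected total number of exposures of nodes of $U$ is at most $M|U|/b\le t|U|/4$.

With probability at least $1/2$ the total is at most $t|U|/2$, and then $|U|$ at least halves. We repeat the draw until this happens and add the successful draw to $W$. There are $O(\log n)$ such rounds. □

**Lemma 2** (essentially [14]). *A $q$-landmark set exists for every $1\le q\le n$. Given the graph and the radii, any ball or cluster can be computed, with distances from its center, in time $\tilde O(q\Delta)$.*

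**Proof:** For each $w$, form a list of all nodes, giving $x$ the score $-d(w,x)$. With landmark set $W$, the node $x$ is exposed in this list exactly when $w\in C(x)$. Lemma 1 with $t=q$ therefore bounds the clusters. Add $O((n/q)\log n)$ random nodes. With high probability they include one of the $\lceil q\rceil$ nearest nodes of every node, which bounds the balls. Clusters can only shrink.

A ball contains every shortest path from its center to a member. By (1), so does a cluster. Both can thus be computed by running Dijkstra's algorithm and scanning only members. □

## 5.2 Pruning

An **$(s,v)$-pruning** of a set $Y\subseteq V$ is a pair $(X,\lambda)$, with $X\subseteq Y$ and $\lambda\in[d(s,v),\infty]$, such that
$$\lambda\le d(v,y)+d(y,s)\qquad\text{for all }y\in Y\setminus X.$$
The pair $(Y,\infty)$ is the *trivial* pruning.

**Claim 1.** *For every node $u$, the value $d(u,s)+\lambda$ is an estimate for $(u,v)$. If a node of $Y\setminus X$ lies on a shortest $u$–$v$ path, this estimate is at most $d+2d(u,s)$.*

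**Proof:** First, $d(u,s)+\lambda\ge d(u,s)+d(s,v)\ge d$. If $y\in Y\setminus X$ is on a shortest path, then $\lambda\le d(v,y)+d(y,u)+d(u,s)=d+d(u,s)$. □

We compute prunings as follows. Fix $s$. A *list at $y$* is a list in which each member $w$ has score $d(s,w)-d(w,y)$. Given such a list containing $v$, and a sample $W$, define
$$\mathrm{key}(y)=d(v,y)+\max\{d(s,w)-d(w,y): w\in W\text{ is in the list}\},$$
where the maximum of the empty set is $-\infty$. Keys have two properties.

* **(K1)** If $y$ lies on a shortest path from $v$ to $y'$, then $\mathrm{key}(y)\le d(v,y)+d(y,s)\le d(v,y')+d(y',s)$. This is the triangle inequality.
* **(K2)** If $v$ is not exposed in the list, then $\mathrm{key}(y)\ge d(s,v)$. Indeed, the maximum is then at least the score $d(s,v)-d(v,y)$ of $v$.

**Lemma 3 (Pruning stored trees).** *Let $1\le\gamma,\sigma\le n$ and $A\subseteq V$. Suppose every $v$ has a search tree $\mathcal T_v$ with at most $1+\gamma\Delta$ nodes. There is a structure of size $\tilde O(n\gamma\Delta+|A|n/\sigma)$ that, given $s\in A$ and $v\in V$, outputs an $(s,v)$-pruning of $\mathcal T_v$ in time $\tilde O(\sigma\sqrt\gamma\,\Delta)$.*

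**Proof:** *Pieces.* Process $\mathcal T_v$ from the leaves up. Whenever the remaining subtree of a node has at least $\sqrt\gamma$ nodes, or the node is $v$, cut that subtree off as a *piece* and call its root a *hub* of $v$. Each piece has at most $1+\Delta\sqrt\gamma$ nodes, and there are at most $2+\Delta\sqrt\gamma$ pieces. Let $H=O(\Delta\sqrt\gamma)$ be a power of two bounding both numbers. We store all trees and pieces, with distances from $v$.

*Blocks.* For each node $y$, store an array of the nodes $w$ that have $y$ as a hub, together with $d(w,y)$. Each $w$ stores its position in these arrays. Their total length is at most $nH$. For $j=0,\dots,\log_2H$, cut every array into consecutive *$j$-blocks* of $2^j$ entries, the last possibly shorter. There are at most $n+nH/2^j\le2nH/2^j$ such blocks.

*Samples.* For each $s\in A$ and each $j$, regard every $j$-block of the array of $y$ as a list at $y$. Apply Lemma 1 to all $j$-blocks with $t_j=\sigma H/2^j$. This gives a set $W_{s,j}$ of $O((n/\sigma)\log n)$ nodes, which we store with their distances to $s$. The size bound follows.

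*Query.* Start with all hubs of $v$, and perform rounds $j=0,\dots,\log_2H$. In round $j$, compute the key of each remaining hub $y$, using $W_{s,j}$ and the $j$-block at $y$ that contains $v$. Keep the $\lfloor t_j\rfloor$ hubs with smallest keys, or all of them if there are fewer, and discard the rest. At the end, let $X$ be the union of the pieces of the remaining hubs. Let $\lambda$ be the smallest key with which a hub was discarded, or $\infty$ if none was.

By (K2), at most $\lfloor t_j\rfloor$ keys in round $j$ are below $d(s,v)$. All of those hubs are kept, so $\lambda\ge d(s,v)$. A node $y'\in\mathcal T_v\setminus X$ is in the piece of a discarded hub, so (K1) gives $\lambda\le d(v,y')+d(y',s)$.

Round 0 reads at most $H$ entries, and round $j\ge1$ reads at most $t_{j-1}2^j=2\sigma H$. At most $\sigma$ hubs survive the last round, so $|X|\le\sigma H$. □

The next version is slower but stores neither trees nor arrays.

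**Lemma 4 (Pruning balls).** *Let $\Delta=3$, $1\le\sigma\le n$ and $A\subseteq V$, and fix a $q$-landmark set. There is a structure of size $O(n+|A|(n/\sigma)\log n)$ that, given $s\in A$ and $v\in V$, outputs an $(s,v)$-pruning of $B(v)$ with $|X|\le\sigma+1$ in time $\tilde O(\sigma q)$.*

**Proof:** Store the graph and the radii. For each $s\in A$, use $C(y)$ as the list at $y$, and apply Lemma 1 to these $n$ lists with $t=\sigma$. Store the sample with its distances to $s$. If $y\in B(v)$, then $v\in C(y)$, and $\mathrm{key}(y)$ can be computed in time $\tilde O(q)$ by Lemma 2.

On a query, compute $B(v)$ and a shortest path tree of it. If $|B(v)|\le\sigma+1$, output the trivial pruning. Otherwise, put $v$ in a priority queue. Then, $\lfloor\sigma\rfloor+1$ times, extract a node of minimum key and insert its children. This computes $O(\sigma)$ keys. Let $X$ be the set of extracted nodes and $\lambda$ their largest key.

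By (K2), at most $\sigma$ nodes have key below $d(s,v)$, so $\lambda\ge d(s,v)$. Let $y'\in B(v)\setminus X$. Just before each extraction, the queue contains $y'$ or an ancestor of it. By (K1), every extracted key is therefore at most $d(v,y')+d(y',s)$. □

## 5.3 Proxies

The quantity $r(v)-d(v,y)$ measures how far the ball of $v$ extends beyond $y$. The next lemma shows that, after a short search, a sampled node can take the place of $v$.

**Lemma 5 (Proxies).** *Fix any nonempty landmark set, $0<\varepsilon\le1/2$ and $1\le\gamma\le n$. There are a set $P$ of $O(\varepsilon^{-2}(n/\gamma)\log n)$ nodes and search trees $\mathcal T_v$ of at most $1+\gamma\Delta$ nodes with the following property. Suppose that $y\in\mathcal T_v$ has a child outside $\mathcal T_v$ in the shortest path tree of $v$, and that*
$$r(v)-d(v,y)>\varepsilon r(v).\tag{2}$$
*Then some $p\in P$, called the proxy of $v$ at $y$, satisfies*
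$$r(p)-d(p,y)\ge r(v)-d(v,y)\quad\text{and}\quad d(p,y)\le d(v,y)+\varepsilon r(v).\tag{3}$$

**Proof:** For each node $y$ and integer $j$, form a list of the nodes $v$ that satisfy (2) and $(1+\varepsilon)^j\le r(v)<(1+\varepsilon)^{j+1}$. Give $v$ the score $r(v)-d(v,y)$. Conditions (1) and (2) imply $0<\varepsilon r(v)<r(y)<2r(v)$. Hence each $y$ has $O(\varepsilon^{-2})$ nonempty lists. Apply Lemma 1 with $t=\gamma$ to obtain $P$.

Let $I(v)$ be the set of nodes $y$ such that $v$ is exposed in a list of $y$, so $|I(v)|\le\gamma$. Let $\mathcal T_v$ consist of the nodes whose proper ancestors, in the shortest path tree of $v$, all lie in $I(v)$. It has at most $1+\gamma\Delta$ nodes.

If $y\in\mathcal T_v$ has a child outside $\mathcal T_v$, then $y\notin I(v)$. If (2) also holds, $v$ belongs to a list of $y$ and is not exposed there. So some $p\in P$ in that list satisfies the first inequality of (3). It follows that $d(p,y)-d(v,y)\le r(p)-r(v)\le\varepsilon r(v)$. □

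Whenever we store these trees, each $y\in\mathcal T_v$ is stored with $d(v,y)$ and, if it has a proxy $p$, with $p$ and $d(y,p)$.

# 6 Distance oracle for stretch 2

In this section we build a structure that handles every query in which both endpoints are far from a small landmark set $A$. A table of distances from $A$ then completes the oracle.

## 6.1 Constructing the distance oracle

Fix $\alpha\ge1$ and an integer $h\ge0$ such that
$$2^h\le\alpha\qquad\text{and}\qquad 2^h\alpha\Delta\le n.\tag{4}$$
Let $L_0=V$, let $L_i$ be a $2^i$-landmark set for $1\le i\le h$, and put $A=L_h$. For every $v$, store all $\ell_i(v)$ and $r_i(v)$, and the distances from $v$ to $Z(v)$.

For each *level* $1\le i\le h$, set
$$q=2^i,\qquad \sigma=\alpha/q,\qquad \gamma=\max\{1,\;q^2\alpha\Delta/n\},\qquad\varepsilon=1/\kappa.$$
By (4), $\gamma\le q$. Apply Lemma 5 to $L_i$, obtaining a set $P_i$ and trees $\mathcal T_v$. The level stores:

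* **(a)** for each $u$, its distances to the nodes of $B_i(u)$ and of $Z_i^+(u)=\bigcup_{x\in\Gamma_i(u)}Z(x)$;
* **(b)** the distance $d(u,p)$ for all $u\in V$ and $p\in P_i$ with $\Gamma_i(u)\cap B_i(p)\ne\emptyset$;
* **(c)** the trees, and the structure of Lemma 3 for the source set $L_{i-1}$ and parameter $\sigma$.

**Claim 2.** *The size is $\tilde O(n^2/\alpha)$.*

**Proof:** Consider one level. Part (a) and the trees take $\tilde O(nq\Delta)$ words, which is $\tilde O(n^2/\alpha)$ by (4). The rest of (c) takes $\tilde O((n/q)(n/\sigma))=\tilde O(n^2/\alpha)$.

If $x\in\Gamma_i(u)$, then $u=x$ or $u$ is in the cluster of $x$ or of a neighbor of $x$. So each $x$ is in $O(q\Delta)$ vicinities, and each $p\in P_i$ occurs in $O(q^2\Delta)$ pairs of (b). That part has size $\tilde O((n/\gamma)q^2\Delta)=\tilde O(n^2/\alpha)$. □

## 6.2 Answering distance queries

Algorithm 1 tries every level. It prunes the tree of one endpoint using a landmark of the other, and then makes a few lookups for each surviving node. At levels with $\gamma=1$, line 2 uses the trivial pruning.

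**Algorithm 1** Stretch-2 queries with stored search trees.

```
For each level i = 1..h and both orders of the pair (u,v):
 1  If u ∈ B_i(v), record d(u,v)
 2  Compute an (ℓ_{i-1}(u), v)-pruning (X,λ) of T_v
    Record r_{i-1}(u) + λ
 3  For each y ∈ X and c ∈ Z(y) ∩ Z_i^+(u):
       record d(v,y) + d(y,c) + d(c,u)
 4  For each y ∈ X having a proxy p with d(u,p) stored:
       record d(v,y) + d(y,p) + d(p,u)
Return the smallest recorded value (∞ if there is none)
```

Every recorded value is the length of a walk from $v$ to $u$ or is covered by Claim 1. So all of them are estimates.

## 6.3 Analysis

**Query time.** Lines 3 and 4 take $\tilde O(1)$ time per node of $X$. A level with $\gamma=1$ thus takes time $\tilde O(\Delta)$. Any other level takes time $\tilde O(\sigma\sqrt\gamma\,\Delta)$, where
$$\sigma\sqrt\gamma=\frac\alpha q\sqrt{\frac{q^2\alpha\Delta}{n}}=\sqrt{\frac{\alpha^3\Delta}{n}}.$$
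The total is $\tilde O(\Delta+\Delta\sqrt{\alpha^3\Delta/n})$.

**Stretch.** The analysis uses the first level at which both balls pass the middle of the path.

**Lemma 6.** *If $d(u,A)>d/2$ and $d(v,A)>d/2$, then Algorithm 1 returns at most $2d$.*

**Proof:** Let $i$ be the least index with $r_i(u)>d/2$ and $r_i(v)>d/2$. Since $r_0\equiv0$, we have $1\le i\le h$. Order the pair so that $r_{i-1}(u)\le d/2$. If $r_i(v)>d$, line 1 records $d$. So assume $d/2<r_i(v)\le d$; in particular, $d>0$.

Let $\pi$ be the path from $v$ to $u$ in the shortest path tree of $v$. Let $x$ be its last node with $d(v,x)\le d/2$. Then $x\in B_i(v)$. The node after $x$ is at distance less than $d/2$ from $u$, so $x\in\Gamma_i(u)$. Let $y$ be the last node of $\mathcal T_v$ on the part of $\pi$ from $v$ to $x$. There are three cases.

*Case 1: $y\notin X$.* By Claim 1, line 2 records at most $d+2r_{i-1}(u)\le2d$.

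*Case 2: $y\in X$ and $d(y,x)\le\varepsilon d$.* Take $c\in Z(x)\cap Z(y)$ from Fact 1. Since $x\in\Gamma_i(u)$, we have $c\in Z_i^+(u)$. Line 3 records at most
$$d(v,y)+\kappa\,d(y,x)+d(x,u)\le d+\kappa\varepsilon d=2d.$$

*Case 3: $y\in X$ and $d(y,x)>\varepsilon d$.* Now $y\ne x$, so the child of $y$ on $\pi$ is outside $\mathcal T_v$. Since $x\in B_i(v)$,
$$r_i(v)-d(v,y)>d(y,x)>\varepsilon d\ge\varepsilon r_i(v).$$
Hence $v$ has a proxy $p$ at $y$. The first inequality of (3) gives $r_i(p)>d(p,y)+d(y,x)$. Thus $x\in B_i(p)\cap\Gamma_i(u)$, and $d(u,p)$ is stored. The second inequality gives
$$d(p,y)\le d(v,y)+\varepsilon d<d(v,x)\le d/2.$$
Line 4 therefore records at most $d(v,y)+2d(y,p)+d(y,u)\le2d$. □

**Theorem 1.** *Let $G$ have $n$ nodes, $m$ edges and average degree $\Delta$. For every $1\le\alpha\le n/\sqrt m$, there is a stretch-2 distance oracle of size $\tilde O(n^2/\alpha)$ and query time $\tilde O(\Delta+\Delta\sqrt{\alpha^3\Delta/n})$. In particular, the query time is $\tilde O(\sqrt\alpha\,\Delta)$.*

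**Proof:** Reduce the degree as in §3. If $\alpha=O(1)$, store all distances. Otherwise, decrease $\alpha$ by a constant factor so that $\alpha=2^h$ and $\alpha^2\Delta\le n$. Then (4) holds.

In addition to the structure above, store all distances between $A$ and $V$, in $\tilde O(n^2/\alpha)$ words. For both orders of the pair, also record $r_h(u)+d(\ell_h(u),v)$, which is at most $d+2d(u,A)$. This handles the queries that Lemma 6 does not. □

# 7 Distance oracle for stretch 2 in small space

Below size $m^{3/2}$ we can no longer afford the balls and trees of §6, so the query computes them. In this section the graph has $n=2m$ nodes and $\Delta=3$. We first handle queries in which $u$ is close to a given nonempty set $A$.

## 7.1 Constructing the distance oracle

Fix parameters $1\le a,b,\sigma\le n$. Let $L_a$ be an $a$-landmark set and $L_b$ a $b$-landmark set. We store:

* the graph and, for each node, its nearest node and distance in each of $A$, $L_a$ and $L_b$;
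* all distances between $L_a$ and $L_b$;
* the structure of Lemma 4 for the balls of $L_b$, the source set $A$ and parameter $\sigma$.

The size is
$$O\Big(n+\frac{n^2\log^2n}{ab}+\frac{|A|\,n\log n}{\sigma}\Big).\tag{5}$$

## 7.2 Answering distance queries

Algorithm 2 explores two consecutive balls from each endpoint. On the side of $v$, pruning limits the number of second balls. Each of the subgraphs $G_u$ and $G_v$ includes its root, $u$ or $v$, even if it has no edges.

**Algorithm 2** Stretch-2 queries when $d(u,A)\le d/2$.

```
 1  Let s be the node of A nearest to u
    Compute an (s,v)-pruning (X,λ) of B_b(v); record d(u,s) + λ
 2  Y ← {v} ∪ N(X)
    G_v ← all edges incident to B_b(y), for y ∈ Y
    G_u ← all edges incident to B_a(z), for z ∈ Γ_a(u)
    D_v(·) ← distances from v in G_v
    D_u(·) ← distances from u in G_u
 3  For each node x of G_v that is in G_u: record D_u(x) + D_v(x)
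 4  For each (z,y) in ({u} × Y) ∪ (Γ_a(u) × {v}):
       record D_u(z) + r_a(z) + d(ℓ_a(z),ℓ_b(y)) + r_b(y) + D_v(y)
Return the smallest recorded value
```

As before, every recorded value is an estimate.

## 7.3 Analysis

**Query time.** Line 1 takes time $\tilde O(\sigma b)$. We have $|Y|=O(\sigma)$ and $|\Gamma_a(u)|=O(a)$. So $G_v$ has $O(\sigma b)$ edges, $G_u$ has $O(a^2)$ edges, and the total time is $\tilde O(a^2+\sigma b)$.

**Stretch.** Fix a shortest path $\pi$ between $u$ and $v$, a node $x$ on it and a direction of travel. The *exit* of $x$ is the first node, starting from $x$, that lies outside $B(x)$. If there is no such node, the exit is the end of the path. The exit lies in $\Gamma(x)$, and all edges of $\pi$ between $x$ and its exit are incident to $B(x)$. Unless the exit is the end of the path, it is at distance at least $r(x)$ from $x$.

**Lemma 7.** *If $d(u,A)\le d/2$, then Algorithm 2 returns at most $2d$.*

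**Proof:** If $\pi$ meets $B_b(v)\setminus X$, then line 1 records at most $2d$ by Claim 1. Assume that it does not.

Going towards $v$ with the balls of $L_a$, let $z$ be the exit of $u$ and $z'$ the exit of $z$. Going towards $u$ with the balls of $L_b$, let $y$ be the exit of $v$ and $y'$ the exit of $y$. Either $y=v$, or the node preceding $y$ lies in $B_b(v)$ and hence in $X$. Thus $y\in Y$. It follows that $G_u$ contains the part of $\pi$ from $u$ to $z'$, and $G_v$ contains the part from $v$ to $y'$.

If these parts share a node, line 3 records $d$. Otherwise none of the four exits is the end of the path in its direction, and
$$r_a(u)+r_a(z)+r_b(y)+r_b(v)\le d.$$
Line 4 records at most $d+2(r_a(u)+r_b(y))$ for the pair $(u,y)$, and at most $d+2(r_a(z)+r_b(v))$ for the pair $(z,v)$. These bounds sum to at most $4d$, so one of them is at most $2d$. □

**Theorem 2.** *For every $m\le S\le m^2$, there is a stretch-2 distance oracle of size $O(S)$ and query time $\tilde O((m^2/S)^{4/5})$. In particular, there is one of size $O(m)$ and query time $\tilde O(m^{4/5})$.*

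**Proof:** Let $\beta=(n^2\log^2n/S)^{1/5}$, so that $1\le\beta^4\le n$. Let $A$ be a $\beta^4$-landmark set, and take
$$a=\beta^2,\qquad b=\beta^3,\qquad\sigma=\beta.$$
Then (5) is $O(S)$, and Algorithm 2 takes time $\tilde O(\beta^4)$. Run it for both orders of the pair.

Also record the distance from $u$ to $v$ in the subgraph of edges incident to their balls with respect to $A$. This too takes time $\tilde O(\beta^4)$. If the parts of $\pi$ from $u$ and from $v$ to their exits share a node, that distance is $d$. Otherwise $d(u,A)+d(v,A)\le d$, and Lemma 7 applies to one of the two orders. □

## 7.4 Storage versus computation

With $O(na^2)$ more words we can store $\Gamma_a(u)$ and the table $D_u$ for every $u$. Algorithm 2 then takes time $\tilde O(a+\sigma b)$. Since Lemmas 6 and 7 cover complementary cases, this connects our two trade-offs.

**Corollary 1.** *For $m^{13/9}\le S\le m^{3/2}$, there is a stretch-2 distance oracle of size $\tilde O(S)$ and query time $\tilde O(m^{11/2}/S^{7/2})$.*

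**Proof:** Put $\alpha=n^2/S\ge\sqrt n$, and let $q=2^h$ be the largest power of two not exceeding $n/(3\alpha)$. Then (4) holds. Build the structure of §6.1, and use its set $A$ in §7.1 with $a=\sqrt q$, $b=\alpha/a$ and $\sigma=\alpha/q$. Claim 2, (5) and $na^2\le n^2/\alpha$ give size $\tilde O(S)$.

Run Algorithm 1, and run Algorithm 2 for both orders. Lemmas 6 and 7 give stretch 2. Since $a\le b$ and $\sqrt{\alpha^3/n}\le b$, the time is $\tilde O(\sigma b)=\tilde O(\alpha^{7/2}/n^{3/2})$. □

# 8 Distance oracles for stretch 3 and larger

Fix an integer $k\ge2$; hidden constants may depend on $k$. As in [15], a query climbs a hierarchy of landmark sets, and a failure at one level bounds the distance to the next. Proxies let the early levels be further apart. Pruning then lets us climb additional levels with no increase in that distance bound.

## 8.1 Constructing the distance oracle

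Let $1\le\tau\le n^{2/(5k-1)}$. Define $\mu\ge1$ by $\mu^k\tau^{k-1/2}=n$. Put $J=\lceil\log_2\sqrt\tau\rceil$ and $h=k-1+J$, and let
$$q_i=(\mu\tau)^i\quad(0\le i\le k-1),\qquad q_{k-1+j}=2^jq_{k-1}\quad(1\le j\le J).$$
Then $n/\mu\le q_h<2n/\mu$. For $1\le i\le h$, put
$$i^*=\min\{i-1,k-2\},\qquad \gamma_i=\frac{q_i}{\mu\,q_{i^*}}.$$
Thus $\gamma_i=\tau$ for $i\le k-1$, and $\gamma_{k-1+j}=2^j\tau\le2\tau^{3/2}$.

Let $L_i$ consist of the first $\lceil n/q_i\rceil$ nodes of one random permutation of $V$. Given $L_{i^*}$, the set $L_i$ is a uniformly random subset containing at least a $q_{i^*}/(2q_i)$ fraction of it. With high probability, it includes one of the $O((q_i/q_{i^*})\log n)$ members of $L_{i^*}$ nearest to each node. We may therefore fix the permutation so that
$$|L_{i^*}\cap B_i(p)|=O(\mu\gamma_i\log n)\qquad\text{for all }p\in V\text{ and }1\le i\le h.\tag{6}$$

For each $v$, store all $\ell_i(v)$ and $r_i(v)$, and the distances from $v$ to $Z(v)$ and to $L_h$. For each level $1\le i\le h$, apply Lemma 5 to $L_i$ with $\gamma=\gamma_i$ and $\varepsilon=1/((k+1)\kappa)$. This gives a set $P_i$ and trees $\mathcal T_v$. Also choose a $\gamma_i$-landmark set $Q_i$. The level stores:

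* the trees and, for each $v$, its ball and nearest landmark with respect to $Q_i$, with distances;
* the distance $d(p,w)$ for all $p\in P_i\cup Q_i$ and $w\in L_{i^*}\cap B_i(p)$;
* if $i\ge k$, the structure of Lemma 3 for the source set $L_{i-1}$ and $\sigma=2^{h-i}$.

**Claim 3.** *The size is $\tilde O(n\Delta\tau^{3/2}+n\mu)$.*

**Proof:** The distances to $L_h$ take $O(n\mu)$ words. At level $i$, the trees and balls take $O(n\Delta\gamma_i)$. By (6), the second item takes $\tilde O((n/\gamma_i)\mu\gamma_i)=\tilde O(n\mu)$. For $i\ge k$ we have $q_{i-1}2^{h-i}=q_h/2$, so the samples of Lemma 3 take $\tilde O(n^2/q_h)=\tilde O(n\mu)$. □

## 8.2 Answering distance queries

At level $i$, Algorithm 3 tries to reach the landmark $w=\ell_{i^*}(u)$ from $v$. Again, every recorded value is an estimate.

**Algorithm 3** Queries with stretch $2k-1$.

```
For both orders of the pair (u,v):
  Record r_h(u) + d(ℓ_h(u),v)
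  For each level i = 1..h, with w = ℓ_{i*}(u):
 1   If u is in the Q_i-ball of v, record d(u,v)
 2   Let p be the node of Q_i nearest to v
     If d(p,w) is stored, record d(v,p) + d(p,w) + d(w,u)
 3   If i < k, let X be all of T_v
     Else compute an (ℓ_{i-1}(u), v)-pruning (X,λ) of T_v
        and record r_{i-1}(u) + λ
 4   For each y ∈ X and c ∈ Z(y) ∩ Z(u):
        record d(v,y) + d(y,c) + d(c,u)
 5   For each y ∈ X having a proxy p with d(p,w) stored:
        record d(v,y) + d(y,p) + d(p,w) + d(w,u)
Return the smallest recorded value
```

## 8.3 Analysis

**Query time.** A level $i<k$ takes time $\tilde O(\tau\Delta)$. At level $i=k-1+j$, we have $\sigma\sqrt{\gamma_i}=2^{J-j}\sqrt{2^j\tau}\le2\tau$, so Lemma 3 gives the same bound. There are $O(\log n)$ levels.

**Stretch.** We show that if the algorithm has not succeeded, then every level has landmarks near both endpoints.

**Lemma 8.** *If no recorded value is at most $(2k-1)d$, then $r_i(u),r_i(v)\le\min\{i,k-1\}\,d$ for all $0\le i\le h$.*

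**Proof:** We use induction on $i$. The case $i=0$ holds because $L_0=V$. Let $i\ge1$, and note that $\min\{i,k-1\}=i^*+1$. Suppose, by symmetry, that $r_i(v)>(i^*+1)d$. By induction, $w=\ell_{i^*}(u)$ satisfies $d(u,w)\le i^*d$. Hence
$$d(u,w)\le(k-2)d\qquad\text{and}\qquad r_i(v)>d+d(u,w).\tag{7}$$
We show that level $i$ records a value at most $(2k-1)d$, a contradiction.

First suppose that $r_i(v)>(k+1)d$. Either line 1 records $d$, or the node $p$ of line 2 has $d(v,p)\le d$. In the latter case, (1) and (7) give $d(p,w)\le kd<r_i(p)$. So $d(p,w)$ is stored, and line 2 records at most $d+kd+(k-2)d=(2k-1)d$.

Now suppose that $r_i(v)\le(k+1)d$, so that $\varepsilon r_i(v)\le d/\kappa$. Let $y$ be the last node of $\mathcal T_v$ on the path from $v$ to $u$ in the shortest path tree of $v$.

*Case 1: $y\notin X$.* Then $i\ge k$. By Claim 1 and induction, line 3 records at most $d+2r_{i-1}(u)\le(2k-1)d$.

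*Case 2: $y\in X$ and $d(y,u)\le d/\kappa$.* By Fact 1, line 4 records at most $2d$.

*Case 3: $y\in X$ and $d(y,u)>d/\kappa$.* Then $y\ne u$, so $y$ has a child outside $\mathcal T_v$. By (7),
$$r_i(v)-d(v,y)>d(y,u)+d(u,w)>\varepsilon r_i(v).$$
Hence $v$ has a proxy $p$ at $y$. By (3), $r_i(p)>d(p,y)+d(y,u)+d(u,w)\ge d(p,w)$, so $d(p,w)$ is stored. Also, $d(p,y)\le d(v,y)+d/\kappa<d$. Line 5 records at most
$$d+2d(p,y)+2d(u,w)\le(2k-1)d.\qquad\square$$

**Theorem 3.** *Let $G$ have $n$ nodes, $m$ edges and average degree $\Delta$. For every fixed integer $k\ge2$ and every $1\le\tau\le n^{2/(5k-1)}$, there is a distance oracle of stretch $2k-1$, query time $\tilde O(\tau\Delta)$ and size $\tilde O(m\tau^{3/2}+n^{1+1/k}/\tau^{1-1/(2k)})$.*

**Proof:** Reduce the degree as in §3. Claim 3 gives the size, since $n\mu=n^{1+1/k}/\tau^{1-1/(2k)}$, and the time was bounded above. If no recorded value were at most $(2k-1)d$, Lemma 8 would give $r_h(u)\le(k-1)d$. The first recorded value would then be at most $d+2r_h(u)\le(2k-1)d$, a contradiction. □

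# 9 Conclusions

For graphs with $O(n)$ edges, we improved the stretch-2 trade-off of [3] at every size from linear to $n^{5/3}$, and the stretch-3 trade-off at every size from $n^{4/3}$ to $n^{3/2}$. We do not prove that any of the new bounds is optimal. The following questions remain, again for $m=O(n)$.

* Does stretch 2 admit the trade-off $ST=\tilde O(n^{5/3})$? We obtain the weaker $S^3T^2=\tilde O(n^5)$ for $n^{3/2}\le S\le n^{5/3}$ (Theorem 1) and for $n\le S\le n^{9/7}$ (Theorem 2). Even that bound is open between these ranges, where we cannot afford to store the pieces used in Lemma 3.
* Can stretch 3 be achieved in linear space with query time $n^{1/2-\varepsilon}$ for some $\varepsilon>0$? Theorem 3 does not go below size $n^{4/3}$.
* Can paths be reported within our bounds? When the estimate comes from Claim 1, the oracle certifies that a short path exists without finding it. For the same reason, our results do not directly give compact routing schemes.

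# References

[1] R. Agarwal. The space-stretch-time tradeoff in distance oracles. In *Proc. ESA*, 2014.

[2] R. Agarwal and P. B. Godfrey. Distance oracles for stretch less than 2. In *Proc. SODA*, 2013.

[3] R. Agarwal, P. B. Godfrey, and S. Har-Peled. Faster approximate distance queries and compact routing in sparse graphs. arXiv:1201.2703, 2012.

[4] S. Chechik, G. Lifshitz, A. Kadria, and L. Roditty. Reading between the levels: new tools for the Thorup–Zwick hierarchy and their applications. arXiv:2611.01297, 2026.

[5] E. Cohen. Size-estimation framework with applications to transitive closure and reachability. *Journal of Computer and System Sciences*, 55(3):441–453, 1997.

[6] M. L. Fredman, J. Komlós, and E. Szemerédi. Storing a sparse table with $O(1)$ worst case access time. *Journal of the ACM*, 31(3):538–544, 1984.

[7] A. V. Goldberg and C. Harrelson. Computing the shortest path: A* search meets graph theory. In *Proc. SODA*, 2005.

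[8] A. Kadria and L. Roditty. New approximate distance oracles and their applications. arXiv:2509.00890, 2025.

[9] A. Kadria and L. Roditty. A tight space lower bound for pivot-based distance oracles. arXiv:2610.29624, 2026.

[10] D. J. Kleitman and K. J. Winston. On the number of graphs without 4-cycles. *Discrete Mathematics*, 41(2):167–172, 1982.

[11] M. Pătraşcu and L. Roditty. Distance oracles beyond the Thorup–Zwick bound. In *Proc. FOCS*, 2010.

[12] M. Pătraşcu, L. Roditty, and M. Thorup. A new infinity of distance oracles for sparse graphs. In *Proc. FOCS*, 2012.

[13] C. Sommer, E. Verbin, and W. Yu. Distance oracles for sparse graphs. In *Proc. FOCS*, 2009.

[14] M. Thorup and U. Zwick. Compact routing schemes. In *Proc. SPAA*, 2001.

[15] M. Thorup and U. Zwick. Approximate distance oracles. *Journal of the ACM*, 52(1):1–24, 2005.
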